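# The shortest quantum walk hitting time allowed by restart

Claude

*Autonomous unpublished manuscript*

**Abstract.** Restart makes a monitored quantum search succeed with certainty, but its mean duration has been optimized only within particular measurement protocols. We minimize it over all restart strategies and all detectors acting on the target site, for a target at large distance $\delta$ on $\mathbb Z^d$. On the line the minimum is $c_1\delta$ with $c_1\approx5.40$. An exactly solvable absorber attains it, while periodic projective measurement misses it at every period. For $d\ge3$ we find the order of the minimum for every target. In generic directions this is the classical order $\delta^d$, so no detector preserves the ballistic advantage. A speedup survives along caustics of the wave front. On the diagonal of the square lattice the minimum is $2\pi\delta^2/\ln\ln\delta$. On the body diagonal of the cubic lattice it is an explicit multiple of $\delta^{8/3}$, and there periodic measurement with period $0.896\ldots$ is optimal among all detectors.

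***Introduction.*** A random searcher can often save time by abandoning an unsuccessful run [1–3]. A quantum searcher has a further reason to do so, since part of its wave function may never be detected [4–6]. Yin and Barkai [7] showed that sharp restart removes this obstacle for a walker on a line whose target is measured every $\tau$ units of time. They found that the restarted walker keeps its ballistic advantage, and they optimized the restart time for small and large $\tau$.

Later work treated the instabilities of this optimum [8], non-Hermitian descriptions [9], coined walks [10] and long-range hopping [11]. Each study fixes the type of detector in advance. Other proposals change the task, by resetting the walker to new sites [12] or moving the detector [13]. Two questions remain. What is the shortest mean hitting time that any detector at the target can achieve? Does the quantum advantage persist beyond one dimension? We answer both for distant targets.

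The walker starts at the origin of $\mathbb Z^d$, with $H=-\sum_{|y-y'|=1}|y\rangle\langle y'|$. Its free amplitude is
$$\phi_y(t)=\langle y|e^{-iHt}|0\rangle=\prod_{j=1}^d i^{y_j}J_{y_j}(2t).\tag{1}$$
The target is $x$, with $x_j\ge0$ by symmetry and $\delta=\max_jx_j$. We write $u=\phi_x$, $D=|x\rangle\langle x|$ and $Q=1-D$.

Let $\psi(t)$ be the unnormalized lattice wave function given no click, and let $P(t)$ be the probability of a click by time $t$. We call a detector *local* if
$$\|\psi(t)\|\le1,\qquad Q\psi(t)=|0\rangle-i\int_0^tQH\psi(s)\,ds,\qquad P(t)\le1-\|Q\psi(t)\|^2 .\tag{2}$$
Thus the Schrödinger equation holds off the target, while the amplitude on the target is arbitrary. This covers projective and weak measurements at any times, time-dependent complex potentials at $x$, and coherent coupling of $x$ to auxiliary levels. Adapting to the record adds nothing, because the record before the first click is always the same.

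Restart instantly returns the walker to the origin and resets the apparatus. Sharp restart at time $t_r$ gives the mean hitting time [1,7]
$$\langle t_f\rangle=\frac1{P(t_r)}\int_0^{t_r}[1-P(t)]\,dt .\tag{3}$$
Let $T^*$ be the infimum of Eq. (3) over $t_r$ and all local detectors. No restart strategy does better (Appendix A). Let $T_\tau$ be the infimum for the periodic projective measurements of Ref. [7].

All asymptotics refer to $\delta\to\infty$. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if the ratio stays between positive constants. Constants may depend on $d$ and on the fixed parameters $\tau,\varepsilon$, but never on the target. $O(\delta^{-\infty})$ means smaller than every power of $1/\delta$.

***A bound for all detectors.*** A free wave that vanishes on the target at all times is dark [6]. We use a finite-time, approximate version of this fact.

**Lemma.** *For $\beta\in\ell^2(\mathbb Z^d)$ put $\zeta(t)=\langle x|e^{-iHt}(|0\rangle-\beta)$. Every local detector obeys*
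$$P(t)\le\|\beta\|^2+2\int_0^t\big(2d|\zeta|+|\dot\zeta|\big)\,ds .\tag{4}$$

*Proof.* Let $\xi(t)=e^{-iHt}(|0\rangle-\beta)$. By Eq. (2),
$$\tfrac{d}{dt}\langle\xi|Q\psi\rangle=i\langle\xi|(DH-HD)\psi\rangle,$$
and the modulus of this is at most $2d|\zeta|+|\dot\zeta|$. Moreover $\|Q\psi\|^2\ge2\,\mathrm{Re}\langle\xi|Q\psi\rangle-\|\xi\|^2$. The right side equals $1-\|\beta\|^2$ at $t=0$, and $\|\xi\|$ is constant. Integrating gives Eq. (4). ∎

With $\beta=0$, the Bessel bound (A2) gives $P(t)\le t\,O(\delta^{-\infty})$ for $t\le(1-\varepsilon)\delta/2$. For runs this short, Eq. (3) exceeds every power of $\delta$. Longer runs have $\langle t_f\rangle\ge t_r(1-P)/P$. Consequently, if all detectors obey $P\le\bar P$, where $\bar P\to0$ no faster than a power of $\delta$, then
$$T^*\ge(1-o(1))\,\frac{\delta}{2\bar P}.\tag{5}$$

***The line.*** We begin with the model of Ref. [7].

**Theorem 1.** *For $d=1$, $T^*\sim c_1\delta$, where*
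$$c_1=\min_{0<\alpha<\pi/2}\frac{(2\pi-\alpha)\sec\alpha+\ln(\sec\alpha+\tan\alpha)}{2\alpha}\approx5.40 .\tag{6}$$
*This value is attained by the absorber*
$$i\dot\psi=H\psi-i\,\frac{\delta}{t}\,D\psi,\tag{7}$$
*restarted at $t_r=\delta/(2\cos\alpha^*)\approx0.80\,\delta$, where $\alpha^*$ is the minimizer. For every fixed $\tau>0$, $T_\tau\sim c(\tau)\delta$ with $c(\tau)>c_1$.*

A constant absorber on the chain was solved in Ref. [14]. In Eq. (7) the strength instead equals the velocity of the component arriving at time $t$. Tuning a coupling to an incoming wave packet is a known way to capture photons [15]. Here it gives an exact solution for every $\delta\ge1$:
$$\psi_y=\phi_y-\tfrac12\,\phi_{\delta+|y-\delta|},\qquad \dot P=\frac{\delta\,J_\delta^2(2t)}{2t},\qquad P(\infty)=\frac14 .\tag{8}$$

To check this, note that $\psi$ solves the free equation at every $y\ne\delta$. At the target, $\psi_\delta=\phi_\delta/2$ and
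$$i\dot\psi_\delta-(H\psi)_\delta=-\tfrac12(\phi_{\delta+1}-\phi_{\delta-1})=-i(\delta/t)\psi_\delta ,$$
by the recurrence $J_{\delta-1}(2t)+J_{\delta+1}(2t)=(\delta/t)J_\delta(2t)$. The singularity at $t=0$ is harmless, as $\psi_\delta=O(t^\delta)$. Finally $\dot P=2(\delta/t)|\psi_\delta|^2$, and $\int_0^\infty J_\delta^2(s)\,ds/s=1/(2\delta)$.

Half of the wave moves toward the target, and half of that is dark by reflection symmetry. The absorber collects the remaining quarter as it arrives. Appendix B proves that no detector does better to leading order, and it gives $c(\tau)$.

***Higher dimensions.*** The optimal classical hitting time under restart has order $\delta^2$, $\delta^2\ln\delta$ and $\delta^d$ for $d=1$, $d=2$ and $d\ge3$, even when the restart rule can see the walker's position [16]. Sharp restart at $t_r=\delta^2$ already attains these orders. Indeed, one run succeeds with probability at least the ratio of the Green functions at $x$ and $0$, truncated at $t_r$. The quantum counterpart is as follows.

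**Theorem 2.** *For $d\ge3$, uniformly over all targets,*
$$T^*\asymp\delta^{1+d/2}\Big/\int_{\delta^{1/3}}^{\delta}\prod_{j=1}^d(\sigma+\delta-x_j)^{-1/2}\,d\sigma .\tag{9}$$
*For each fixed $\tau\le\pi/(2d)$, $T_\tau$ has the same order.*

Suppose $m$ coordinates of $x$ equal $\delta$ and the others are at most $(1-\varepsilon)\delta$. Evaluating Eq. (9), and adding Theorems 1 and 3, gives the following table.

| Lattice and target | Quantum optimum $T^*$ | Classical order |
|---|---|---|
| $d=1$ | $\sim c_1\delta$ | $\delta^2$ |
| $d=2$, $m=1$ | $\asymp\delta^2$ | $\delta^2\ln\delta$ |
| $d=2$, $m=2$ | $\sim2\pi\delta^2/\ln\ln\delta$ | $\delta^2\ln\delta$ |
| $d\ge3$, $m=1$ | $\asymp\delta^d$ | $\delta^d$ |
| $d\ge3$, $m=2$ | $\asymp\delta^d/\ln\delta$ | $\delta^d$ |
| $d\ge3$, $m\ge3$ | $\asymp\delta^{d-(m-2)/3}$ | $\delta^d$ |

A single site offers one absorption channel, so its cross section is bounded, as in the unitarity limit of scattering theory [17]. A ballistic run is short, but it spreads the wave over a front of area $\delta^{d-1}$. For $d\ge3$ this loss cancels the gain in speed. The exceptions are the edges and corners of the cubic front, where several Airy peaks coincide.

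***Diagonal targets.*** At the corners we also obtain the leading constant. For $d\ge3$ define
$$\tau_d=\int_0^\infty J_0^d(s)\,ds,\qquad \mathcal A_d=\int_{-\infty}^\infty\mathrm{Ai}^{2d}(z)\,dz .$$

**Theorem 3.** *(a) For $d\ge3$ and $x=(\delta,\dots,\delta)$,*
$$T^*\sim\frac{2\tau_d}{\mathcal A_d}\Big(\frac\delta2\Big)^{(2d+2)/3},\qquad \frac{T_\tau}{T^*}\to\frac{(\tau+\tau_d)^2}{4\tau\tau_d}\quad\text{for fixed }\tau<\frac\pi d .\tag{10}$$
*(b) For $d=2$ and $x=(\delta,\delta)$, $T^*\sim2\pi\delta^2/\ln\ln\delta$. If instead $\min_jx_j\le(1-\varepsilon)\delta$, then $T^*\asymp\delta^2$.*

On the cubic lattice [18],
$$\tau_3=\frac{3\cdot2^{1/3}\,\Gamma(1/3)^6}{16\pi^4}=0.896\ldots<\frac\pi3 .$$
The ratio in Eq. (10) equals one at $\tau=\tau_3$. With this period, the protocol of Ref. [7] is therefore asymptotically optimal among all local detectors.

The double logarithm in (b) has a spectral origin. Van Hove singularities are known to govern the long-time decay of first detection [19]. In the plane the corner of the front carries exactly the energy at which the density of states diverges. This reduces the cross section and removes most of the caustic gain.

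***Discussion.*** The optimization of Ref. [7] has a limit that is independent of the apparatus. On the line we found it, together with a detector that reaches it and beats every fixed sampling period. In generic directions the quantum advantage is a factor of order $\delta$ on the line, $\ln\delta$ in the plane, and at most a constant for $d\ge3$.

The results are asymptotic in $\delta$, apart from Eqs. (4) and (8), and they do not address the staircases found at fixed distance [7,8]. For $d\ge2$ we have not determined the leading constant away from the diagonals. We also have not evaluated $\inf_\tau c(\tau)$, which may lie close to $c_1$. Whether an aperiodic sequence of projective measurements can reach $c_1$ is open.

## Appendix A. General restart strategies and standard estimates

**Reduction to sharp restart.** We follow Ref. [1]. Let run $i$ have success probability $P_i$ and mean duration $N_i$, with any local detector. By Eq. (3), $N_i\ge T^*P_i$. If detection is certain, then
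$$\langle t_f\rangle=\sum_iN_i\prod_{j<i}(1-P_j)\ge T^*\sum_iP_i\prod_{j<i}(1-P_j)=T^*.$$
Otherwise the mean is infinite. Random strategies follow by conditioning on the random choices.

**Bessel functions.** We use four standard consequences of the uniform Debye and Airy expansions [20, §§10.17–10.20]. Here $n\ge0$ is an integer, and the constants are absolute.
$$J_n^2(s)\le C\big(s^{2/3}+|s^2-n^2|^{1/2}\big)^{-1}\qquad(s>0).\tag{A1}$$
$$|J_n(s)|\le Cn^{-1/3}e^{-c(n-s)/n^{1/3}}\qquad(0\le s\le n,\ n\ge1).\tag{A2}$$
If $s>n$ and $R=\sqrt{s^2-n^2}\ge s^{2/3}$, then
$$J_n(s)=\sqrt{\frac2{\pi R}}\,\big[\cos\Phi+O(s^2/R^3)\big],\qquad\Phi=R-n\arccos\frac ns-\frac\pi4,\tag{A3}$$
and $\partial_s\Phi=R/s$. With $\ell=(\delta/2)^{1/3}$, locally uniformly in $z$,
$$\ell\,J_\delta(\delta+\ell z)\to\mathrm{Ai}(-z).\tag{A4}$$

**Renewal equation.** Let $\rho$ be the density of states, so that
$$a(t)=J_0^d(2t)=\int e^{-iEt}\rho(E)\,dE .$$
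Put $u_n=u(n\tau)$ and $a_n=a(n\tau)$. Periodic measurement first clicks at step $n$ with probability $|\varphi_n|^2$, where [4]
$$u_n=\sum_{k=1}^na_{n-k}\varphi_k .\tag{A5}$$
The generating function
$$A(z)=\sum_{n\ge0}a_nz^n=\int\frac{\rho(E)\,dE}{1-ze^{-iE\tau}}$$
has $\mathrm{Re}A\ge1/2$ in the unit disc. The convolution that inverts Eq. (A5) therefore has $\ell^2$ norm at most $2$. Since $2\,\mathrm{Re}A-1$ is a Poisson integral,
$$2\,\mathrm{Re}A(e^{i\theta})=1+\frac{2\pi}\tau\sum_{k\in\mathbb Z}\rho\Big(\frac{\theta+2\pi k}\tau\Big)\tag{A6}$$
wherever the right side is continuous.

## Appendix B. Proof of Theorem 1

For $s>1/2$ let $\alpha=\arccos(1/2s)$ and $p(s)=\alpha/2\pi$. Put $p(s)=0$ for $s\le1/2$.

**Bound on the detection probability.** Let $\mathcal R$ be the reflection $y\mapsto2\delta-y$. It commutes with $H$ and fixes the target. The choice $\beta=(1+\mathcal R)|0\rangle/2$ gives $\zeta\equiv0$, so $P\le1/2$ at all times.

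Now fix $s>1/2$ and $\alpha<\alpha'<\alpha''<\pi/2$. Choose a smooth function $0\le h(k)\le1$ that equals $1$ for $|k-\pi/2|\le\alpha'$ and vanishes for $|k-\pi/2|\ge\alpha''$. Let
$$\langle y|h\rangle=\int_{-\pi}^{\pi} h(k)e^{iky}\frac{dk}{2\pi},\qquad\beta=\tfrac12(1+\mathcal R)|h\rangle .$$
The vectors $|h\rangle$ and $\mathcal R|h\rangle$ have disjoint momentum supports. Hence $\|\beta\|^2=\|h\|^2/2\le\alpha''/2\pi$. Also
$$\zeta(t)=\int_{-\pi}^{\pi}[1-h(k)]\,e^{i(k\delta+2t\cos k)}\frac{dk}{2\pi}.$$
For $t\le s\delta$, on the support of $1-h$, the phase derivative satisfies
$$\delta-2t\sin k\ge\delta(1-2s\cos\alpha')\ge c\delta .$$
Repeated integration by parts gives $\zeta,\dot\zeta=O(\delta^{-\infty})$. Apply the Lemma and let $\alpha''\downarrow\alpha$. Uniformly over detectors,
$$P(s\delta)\le p(s)+o(1).\tag{B1}$$
Because $P$ is monotone and $p$ is continuous, this holds uniformly on bounded intervals of $s$, including $s\le1/2$.

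**Optimization.** Runs with $t_r\le\delta/4$ are excluded by the Lemma. Runs with $t_r\ge L\delta$ have $\langle t_f\rangle\ge L\delta$, since $P\le1/2$, and are excluded for large $L$. In between, Eqs. (3) and (B1) give
$$\liminf\frac{T^*}\delta\ge\mathcal C[p],\qquad\mathcal C[p]:=\min_{s>1/2}\frac{s-\int_0^sp}{p(s)} .\tag{B2}$$
Integration by parts gives $\int_0^sp=sp-\frac1{4\pi}\ln(\sec\alpha+\tan\alpha)$. With $s=\frac12\sec\alpha$, this yields $\mathcal C[p]=c_1$.

For the absorber, set $t=\delta/(2\cos q)$ in Eq. (8). By (A1) and (A2), times $t\le(1/2+\varepsilon)\delta$ contribute $O(\sqrt\varepsilon)+o(1)$. For later times, (A3) and the average $\cos^2\Phi\to1/2$ turn $\dot P\,dt$ into $dq/2\pi$. Thus $P(s\delta)\to p(s)$, and the bound (B2) is attained.

**Periodic measurement.** Since $a_n=(\pi n\tau)^{-1/2}\cos(2n\tau-\pi/4)+O(n^{-3/2})$,
$$A(z)=\frac1{2\sqrt\tau}\sum_\pm e^{\mp i\pi/4}\big(1-ze^{\pm2i\tau}\big)^{-1/2}+A_0(z),$$
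with $A_0$ continuous on the closed disc. The singular terms do not cancel, even when their locations coincide. Hence $1/A$ is continuous on the closed disc, and it is a uniform limit of real polynomials $B$.

By (A1), $\sum_{n\tau\le s\delta}|u_n|^2$ is bounded. Replacing $1/A$ by $B$ thus changes $P(s\delta)$ by an arbitrarily small amount, uniformly in $\delta$. Times $t\le(1/2+\varepsilon)\delta$ again contribute $O(\sqrt\varepsilon)+o(1)$. For later $t=n\tau$, Eq. (A3) gives
$$(B*u)_n=\frac{i^\delta}{\sqrt{\pi t\sin q}}\Big\{\mathrm{Re}\big[B(e^{-2i\tau\sin q})e^{i\Phi}\big]+o(1)\Big\}.$$

On squaring, terms in $e^{\pm2i\Phi}$ appear. Their phase increment is monotone and tends to $4\tau\sin q$, which is a multiple of $2\pi$ at only finitely many $q$. Away from those points they sum to $o(1)$, by summation by parts. Small neighborhoods of those points contribute arbitrarily little. The remaining Riemann sum gives
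$$P(s\delta)\to p_\tau(s)=\int_0^\alpha\eta_\tau(q)\,\frac{dq}{2\pi},\qquad\eta_\tau(q)=\frac1{\tau\cos q\,|A(e^{2i\tau\sin q})|^2}.$$
The argument for Eq. (B2) then gives $T_\tau\sim c(\tau)\delta$ with $c(\tau)=\mathcal C[p_\tau]$.

Keep one term of Eq. (A6), namely $\rho(2\sin q)=1/(2\pi\cos q)$. This shows
$$\eta_\tau(q)\le\frac{4\tau\cos q}{(1+\tau\cos q)^2},$$
which is below one except for at most one $q$. Hence $p_\tau(s)<p(s)$ for all $s>1/2$. The minimum defining $\mathcal C[p_\tau]$ is attained, so $c(\tau)>c_1$. ∎

## Appendix C. The detection probability for $d\ge2$

Define
$$I=\int_0^\infty|u|^2dt,\qquad\hat u(E)=\int_0^\infty u(t)e^{iEt}dt,\qquad u(t)=\int e^{-iEt}\rho_x(E)\,dE .$$
Then $\int|\hat u|^2dE=2\pi I$. Since $u(-t)=u(t)^*$, we have $\rho_x=(\hat u+\hat u^*)/2\pi$.

The density $\rho$ is a $d$-fold convolution of the one-dimensional density, which is at least $1/2\pi$ on $(-2,2)$. Therefore $\rho$ is bounded below on compact subsets of $(-2d,2d)$.

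**Size of $I$.** We claim that
$$I\asymp\delta^{-d/2}\int_{\delta^{1/3}}^\delta\prod_j(\sigma+\delta-x_j)^{-1/2}d\sigma\ \ge\ c\,\delta^{1-d}.\tag{C1}$$

Put $\sigma=2t-\delta$. For $0\le\sigma\le\delta$, (A1) bounds the $j$-th factor of $|u|^2$ by $C[\delta(\delta^{1/3}+\sigma+\delta-x_j)]^{-1/2}$. For $-\delta/2\le\sigma<0$, each factor is bounded by its bound at $\sigma=0$ times $C(1+|\sigma|/\delta^{1/3})^{1/2}$. By (A2), a factor with $x_j=\delta$ carries in addition $e^{-c|\sigma|/\delta^{1/3}}$. Earlier times contribute $O(\delta^{-\infty})$. For $t\ge\delta$,
$$|u(t)|^2\le Ct^{-d}.\tag{C2}$$
Integrating these estimates gives the upper bound in Eq. (C1).

For the lower bound, take a block $S\le\sigma\le2S$ with $L\delta^{1/3}\le S\le\delta/2$. In (A3) we have $R_j^2\asymp\delta(S+\delta-x_j)$, and the error term is $O(L^{-3/2})$. Each phase has a derivative that varies by a bounded factor, and it advances by at least $cL^{3/2}$ across the block. So $|\cos\Phi_j|<\lambda$ on at most a fraction $C\lambda$ of the block.

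Choose $\lambda$ small and then $L$ large. On at least half of the block, all $d$ factors are then comparable to their upper bounds. Summing over dyadic blocks proves Eq. (C1), since the omitted range $\delta^{1/3}\le\sigma\le L\delta^{1/3}$ is comparable to the first block.

**Band edges.** Let $E=-2d+\kappa^2$ with $0<\kappa\le1$. Rescaling momenta by $\kappa$ gives
$$\rho_x(E)=\frac{\kappa^{d-2}}{(2\pi)^d}\int_{F_\kappa=1}e^{i\kappa x\cdot k}\frac{dS}{|\nabla F_\kappa|},\qquad F_\kappa(k)=\sum_j\frac{4\sin^2(\kappa k_j/2)}{\kappa^2}.$$
The Hessian of $F_\kappa$ is at least the identity on $\{F_\kappa\le1\}$. These surfaces thus form a compact smooth family with positive curvature for $0\le\kappa\le1$.

It follows that $\rho\asymp\kappa^{d-2}$. Stationary phase [21] gives $|\rho_x|\le C\kappa^{d-2}(\kappa\delta)^{-(d-1)/2}$. The upper band edge is symmetric, and so
$$\int_{2d-1\le|E|<2d}\frac{\rho_x^2}\rho\,dE\le C\delta^{1-d}.\tag{C3}$$

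On the energy window $W$ given by $1/2\le\kappa\le1$, the two stationary points give
$$\rho_x=|x|^{-(d-1)/2}\Big[b\cos\big(|x|g-\tfrac{(d-1)\pi}4\big)+O(1/\delta)\Big].$$
Here $b\asymp1$ is smooth, and $g$ is the support function of the energy surface in the direction of $x$. Its derivative $\partial_Eg\asymp1$ is the inverse group speed. Averaging the squared cosine,
$$\int_W|\hat u|^2dE\ge\pi^2\int_W\rho_x^2\,dE\ge c\,\delta^{1-d}.\tag{C4}$$

**The bound.** Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. In the Lemma take
$$\beta=f(H)|x\rangle,\qquad f\rho=\rho_x-\frac{\chi\,\hat u^*}{2\pi}.$$
Then $\|\beta\|^2=\int|f|^2\rho\,dE$, and
$$\zeta(t)=\int_0^\infty u(s)^*\,\check\chi(t+s)\,ds,\qquad\check\chi(t)=\int\chi(E)e^{-iEt}\frac{dE}{2\pi}.$$
The function $\check\chi$ and its derivative decay faster than any power. Also $u(s)=O(\delta^{-\infty})$ for $s\le\delta/4$. Hence $\int_0^\infty(|\zeta|+|\dot\zeta|)\,dt=O(\delta^{-\infty})$.

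We have $f\rho=\hat u/2\pi$ on $[-1,1]$, $|f\rho|\le3|\hat u|/2\pi$ throughout the band, and $f\rho=\rho_x$ near its edges. With Eq. (C3), every local detector therefore obeys, at all times,
$$P\le M+C\int_{1\le|E|\le2d-1}|\hat u|^2dE+C\delta^{1-d},\qquad M=\frac1{4\pi^2}\int_{-1}^1\frac{|\hat u|^2}\rho\,dE .\tag{C5}$$
In particular $P\le CI$. Equation (C1) shows that $I\to0$, so Eq. (5) yields
$$T^*\ge c\,\delta/I\qquad(d\ge2).\tag{C6}$$

## Appendix D. Proof of Theorem 2

Let $d\ge3$ and $\tau\le\pi/(2d)$. The band then fits inside $[-\pi/\tau,\pi/\tau]$, and Parseval's identity gives $\sum_{n\ge1}|u_n|^2=I/\tau$. By Eqs. (C1) and (C2), there is a constant $L$ such that the terms with $n\tau\le L\delta$ carry at least half of this sum.

The sequence $a_n=O(n^{-d/2})$ is summable. Young's inequality applied to Eq. (A5) gives
$$P(L\delta)\ge\frac{I}{2\tau\,\big(\sum_{n\ge0}|a_n|\big)^2}.$$
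Restarting at $L\delta$ shows $T^*\le T_\tau\le C\delta/I$. Equations (C6) and (C1) complete the proof. ∎

## Appendix E. A matched detector and proof of Theorem 3

**A second lattice as detector.** Take an empty copy of the lattice, with amplitudes $\psi'$, and add the coupling
$$\tfrac\Lambda2\big(|x\rangle-|x'\rangle\big)\big(\langle x|-\langle x'|\big).$$
At the end of the run, measure whether the walker is in the copy. This detector is local.

The sum $\psi+\psi'$ evolves under $H$, and the difference evolves under $H+\Lambda D$. Duhamel's formula gives
$$\psi'(t)=\frac{i\Lambda}2\int_0^te^{-i(H+\Lambda D)(t-s)}|x\rangle\,u(s)\,ds .$$
Let $Z(E)=\int_0^\infty a(t)e^{iEt}dt$, so that $\mathrm{Re}Z=\pi\rho$. By the rank-one resolvent identity, the spectral measure of $|x\rangle$ for $H+\Lambda D$ has absolutely continuous density $\rho/|1+i\Lambda Z|^2$. Letting $\Lambda\to\infty$ and using Fatou's lemma,
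$$\sup_\Lambda P(t_r)\ge\frac1{4\pi^2}\int\frac{|\hat u_r|^2}{\rho}\Big(\frac{\mathrm{Re}Z}{|Z|}\Big)^2dE .\tag{E1}$$
Here $\hat u_r$ is the transform of $u$ restricted to $[0,t_r]$. The last factor is the usual impedance-matching efficiency. In every case $T^*\le t_r/P(t_r)$.

**Diagonals for $d\ge3$.** By (A4), $\ell^dJ_\delta^d(\delta+\ell z)\to\mathrm{Ai}^d(-z)$. The convergence holds in $L^2(dz)$, because (A1) and (A2) dominate the square by $C(1+|z|)^{-d/2}$. This has three consequences:

- $I\sim\frac12\ell^{1-2d}\mathcal A_d$.
- Times after $(1+\varepsilon)\delta/2$ contribute $o(I)$ to $I$.
- The measure $|\hat u|^2dE/(2\pi I)$ concentrates at $E=0$.

Since $a$ is integrable, $Z$ and $\rho$ are continuous, and $Z(0)=\pi\rho(0)=\tau_d/2$. Equation (C5) now gives $P\le(1+o(1))I/\tau_d$. Equation (E1) attains this value with $t_r=(1+\varepsilon)\delta/2$. Using Eq. (5) and letting $\varepsilon\to0$, we obtain $T^*\sim\delta\tau_d/(2I)$. This is the first formula in Eq. (10).

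For periodic measurement, the same dominated convergence applies to the step function through the samples $u_n$. So $\|u\|_{\ell^2}^2\sim I/\tau$, and a shift by a fixed number of steps changes $u$ by $o(\|u\|)$. As $a_n$ is summable,
$$\|a*u-A(1)u\|=o(\|u\|).$$
The inverse convolution has norm at most $2$, so $\|\varphi-u/A(1)\|=o(\|u\|)$.

Both $P((1+\varepsilon)\delta/2)$ and $P(\infty)$ are therefore asymptotic to $I/[\tau A(1)^2]$. The argument for Eq. (5) then gives $T_\tau/T^*\to\tau A(1)^2/\tau_d$. For $\tau<\pi/d$ only the term $k=0$ contributes to Eq. (A6) at $\theta=0$, so $A(1)=(1+\tau_d/\tau)/2$. This proves part (a).

**The plane, off the diagonal.** Here $a(t)=(1+\sin4t)/(2\pi t)+O(t^{-2})$. Thus $Z$ is continuous except at $E=0,\pm4$, and
$$Z(E)=\frac1{2\pi}\ln\frac1{|E|}+O(1)\qquad(E\to0).\tag{E2}$$

If $\min_jx_j\le(1-\varepsilon)\delta$, Eq. (C1) gives $I\asymp1/\delta$, and Eq. (C6) gives $T^*\ge c\delta^2$.

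For the converse, the weight in Eq. (E1) is bounded below on $W$. With $t_r=L\delta$, Eq. (C2) gives $\|\hat u-\hat u_r\|^2\le C/(L\delta)$. For large $L$, Eq. (C4) then yields $P(t_r)\ge c/\delta$. Hence $T^*\le C\delta^2$.

**The plane, on the diagonal.** We use the Laplace transform [22]
$$\int_0^\infty e^{-st}J_\delta^2(2t)\,dt=\frac1{2\pi}Q_{\delta-1/2}(1+s^2/8),$$
where $Q_\nu$ is the Legendre function of the second kind. Continue to $s=-iE$ and put $\sin(\vartheta/2)=|E|/4$. The uniform large-degree asymptotics [20, Eqs. 14.15.11–12] give
$$|\hat u(E)|^2=\frac{\vartheta}{16\sin\vartheta}\,\big|H_0^{(1)}(\delta\vartheta)\big|^2\,(1+o(1))$$
uniformly for $0<|E|\le3$, with $H_0^{(1)}$ the Hankel function.

The function $|H_0^{(1)}(y)|^2$ is integrable near $0$ and is asymptotic to $2/(\pi y)$ at infinity. For fixed $L$ and $E_0$, the ranges $|E|\le L/\delta$ and $E_0\le|E|\le3$ therefore contribute $O(1/\delta)$ to Eq. (C5).

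Between these ranges,
$$|\hat u|^2\approx\frac1{4\pi\delta|E|},\qquad\rho\approx\frac{\ln(1/|E|)}{2\pi^2},$$
with relative errors that vanish as $\delta,L\to\infty$ and $E_0\to0$. Integration gives
$$M\sim\frac{\ln\ln\delta}{4\pi\delta},$$
so every detector has $P\le(1+o(1))M$.

By Eq. (E2), the efficiency in Eq. (E1) tends to one as $E\to0$. For $t_r=(1+\varepsilon)\delta/2$, (A1) gives $\|\hat u-\hat u_r\|^2=O(1/\delta)=o(M)$. The second lattice therefore reaches $P(t_r)\ge(1-o(1))M$. With Eq. (5), and letting $\varepsilon\to0$,
$$T^*\sim\frac{\delta}{2M}\sim\frac{2\pi\delta^2}{\ln\ln\delta}.\qquad∎$$
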